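\documentclass[12pt]{amsart}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\V}{\mathfrak{V}}
\newcommand{\U}{\mathcal{U}}

\begin{document}

\begin{center}
\Large
Invariable generation and maximal subgroups of finitely generated solvable groups
\normalsize
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

A subset of a group generates it invariably if it still generates after each of its elements has been replaced by an arbitrary conjugate. Kantor, Lubotzky and Shalev asked whether every finitely generated solvable group has a finite subset with this property. We show that the free solvable group of rank $2$ and derived length $3$ has none, and we determine the solvable varieties in which the answer is positive. They are those containing no wreath product $C_q\wr(C_p\wr\Z)$ with $p,q$ prime, and also those in which finitely generated groups have no maximal subgroups of infinite index.

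\section{Introduction}

Kantor, Lubotzky and Shalev \cite[Problem 3]{KLS} posed the following problem, which is recalled as open in \cite{GGJ,CT}.

\begin{problem}\label{prob}
Is every finitely generated solvable group invariably generated by a finite set?
\end{problem}

We begin with the definitions. A subset $S$ of a group $G$ \emph{invariably generates} $G$ if
\begin{equation*}
G=\langle s^{g(s)}\mid s\in S\rangle \quad\text{for every choice of elements } g(s)\in G.
\end{equation*}
The group is called \emph{IG} if it has such a subset, and \emph{FIG} if it has a finite one. Both properties pass to quotients. A set $S$ fails to generate $G$ invariably exactly when $G$ has a transitive action, on at least two points, in which each element of $S$ fixes a point.

Solvable groups are IG \cite{Wie}, so Problem \ref{prob} is only about the finiteness of $S$. The answer is known to be positive in several cases.

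\begin{theorem}[{\cite[Theorem 1.1, Propositions 2.11 and 2.12]{KLS}}]\label{kls}
A finitely generated group is FIG if it is abelian-by-polycyclic, or metanilpotent-by-finite, or solvable and linear.
\end{theorem}

Detomi and Lucchini solved the profinite version of the problem, where generation is understood topologically. Here too the answer is positive.

\begin{theorem}[\cite{DL}]\label{dl}
A $d$-generated solvable profinite group of derived length $l$ is invariably generated by $l(d-1)+1$ elements.
\end{theorem}

Hence no counter-example can be detected by counting the invariable generators of its finite quotients. Outside the solvable groups, Minasyan \cite{Min} and Goffer and Lazarovich \cite{GL} used small cancellation theory to construct finitely generated IG groups which are not FIG, and FIG groups with a subgroup of index $2$ which is not IG. Cox and Thillaisundaram \cite[Question 3]{CT} asked for more natural examples of the first kind.

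\medskip
Our starting point is an idea from Myropolska's work \cite{Myr} on Andrews-Curtis equivalence. She considers the class $\mathfrak{C}$ of finitely generated groups with only normal maximal subgroups. In such a group $[G,G]$ lies in the Frattini subgroup $\Phi(G)$, so generating sets lift from the abelianization and survive conjugation of their elements. In particular these groups are FIG, as pointed out in \cite{CT}. We work with the larger \emph{class $\mathfrak{D}$ of finitely generated groups $G$ having a normal subgroup $K$ such that $[K,K]\leq\Phi(G)$ and $G/K$ is virtually nilpotent}. The same lifting shows that its members are FIG. We prove that, for solvable varieties, the answer to Problem \ref{prob} is positive only when this argument applies.

For primes $p$ and $q$, possibly equal, put
\begin{equation*}
Q_p=C_p\wr\Z,\qquad W_{q,p}=C_q\wr Q_p=\F_qQ_p\rtimes Q_p,
\end{equation*}
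where the wreath products are restricted and regular. The group $W_{q,p}$ is finitely generated and has derived length $3$. The following theorem answers Problem \ref{prob} in the negative.

\begin{theorem}[Section 3.1]\label{free}
Let $G$ be the free group of rank $2$ in a variety containing $W_{q,p}$, and let $S\subset G$ be finite. Then $G$ has a primitive action, on at least two points, in which each element of $S$ fixes a point. If $p\neq q$, the action can be chosen on a finite set.
\end{theorem}

\begin{corollary}\label{freesolv}
The free solvable group of finite rank $d\geq 2$ and derived length $l$ is FIG if and only if $l\leq 2$. For $l\geq 3$, none of its finite subsets invariably generates its profinite completion.
\end{corollary}

So free solvable groups give examples of the kind requested in \cite{CT}, and the generators in Theorem \ref{dl} cannot always be found in a given dense subgroup. The groups $W_{q,p}$ turn out to be the only obstruction.

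\begin{theorem}[Section 4]\label{main}
For a variety $\V$ of solvable groups the following are equivalent:
\begin{enumerate}
\item every finitely generated group in $\V$ is FIG;
\item the free group of rank $2$ in $\V$ is FIG;
\item all maximal subgroups of finitely generated groups in $\V$ have finite index;
\item every finitely generated group in $\V$ belongs to $\mathfrak{D}$;
\item $\V$ contains none of the groups $W_{q,p}$.
\end{enumerate}
\end{theorem}

The equivalence of (1) and (3) has a counterpart for finitely generated linear groups \cite[Corollary 1.2]{KLS}. The study of property (3) goes back to P.~Hall \cite{Hall59}, who showed that it holds for metanilpotent groups and can fail in derived length $3$. The model for Theorem \ref{main} is the dichotomy of Groves \cite{Gro}: either a solvable variety contains some $Q_p$, or its finitely generated groups are virtually nilpotent.

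Finally, we answer \cite[Problem 2]{KLS}, settled for general groups in \cite{Min,GL}, within the class of solvable groups.

\begin{theorem}[Section 3.2]\label{index}
There is a residually finite solvable FIG group with a subgroup of index $2$ which is not FIG.
\end{theorem}

\begin{question}\label{q}
Is every finitely presented solvable group FIG?
\end{question}

This is so in derived length at most $3$ (Proposition \ref{fp}).

\section{Class $\mathfrak{D}$}

Groups act on the right, and all modules are right modules. As usual, $\Phi(G)$ denotes the intersection of the maximal subgroups of $G$. The two propositions below are modelled on \cite[Section 2]{Myr}.

Let $M$ be a maximal subgroup of a solvable group $G$, with normal core $M_G$. Let $V_M$ be the last non-trivial term of the derived series of $G/M_G$, and put $L_M=M/M_G$. Since $L_M$ is maximal and contains no non-trivial normal subgroup, we have
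\begin{equation*}
G/M_G=V_M\rtimes L_M,
\end{equation*}
and $V_M$ is a faithful simple $\Z L_M$-module. In particular $V_M$ is its own centralizer, and $|G:M|=|V_M|$. Denote by $K(G)$ the kernel of the action of $G$ on $\bigoplus_M V_M$.

\begin{proposition}\label{crit}
A finitely generated solvable group $G$ is in $\mathfrak{D}$ if and only if $G/K(G)$ is virtually nilpotent. In that case all maximal subgroups of $G$ have finite index.
\end{proposition}

\begin{proof}
For a normal subgroup $K$, the condition $[K,K]\leq\Phi(G)$ says that the image of $K$ in each $G/M_G$ is abelian. An abelian normal subgroup of $G/M_G$ either contains $V_M$ or meets it trivially. In both cases it centralizes $V_M$, and so lies in $V_M$. Hence $[K,K]\leq\Phi(G)$ if and only if $K\leq K(G)$, which gives the first statement.

Simple modules over the integral group ring of a polycyclic group are finite \cite{Hall59,Ros}. If $G/K(G)$ is virtually nilpotent, this applies to every $V_M$.
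\end{proof}

\begin{proposition}\label{lift}
Every group in $\mathfrak{D}$ is FIG.
\end{proposition}

\begin{proof}
The group $G/\Phi(G)$ is metanilpotent-by-finite. By Theorem \ref{kls} it is invariably generated by the image of a finite set $S\subset G$. Suppose that some conjugates of the elements of $S$ generate a proper subgroup. As $G$ is finitely generated, they lie in a maximal subgroup $M$. Then their images lie in the proper subgroup $M/\Phi(G)$, a contradiction. (See also \cite[Lemma 2.5]{KLS}.)
\end{proof}

\section{Invariable generation}

\subsection{Invariable generation of relatively free groups}

Fix primes $p,q$. Write $Q=Q_p=B\rtimes\langle t\rangle$, where $B$ is the elementary abelian $p$-group with basis $a_i=t^{-i}a_0t^i$, $i\in\Z$. Put $R=\F_qQ$. Note that a product of non-zero elements of $\F_qB$ involving disjoint sets of the $a_i$ is non-zero.

We shall let a free group act on $R$ by affine maps, so that finitely many given words have fixed points while a longer word is a non-zero translation. We then need this translation to survive modulo a maximal submodule. This is ensured by the following lemma, whose content is well known (cf.\ \cite{Hall59,Pas}).

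\begin{lemma}\label{simple}
Every non-zero element of $R$ acts as a non-zero operator on some simple $R$-module, which can be chosen finite if $p\neq q$. Moreover, $R$ has an infinite simple module.
\end{lemma}

\begin{proof}
Let $p\neq q$. A non-zero element of $R$ has non-zero image in $\F_q[C_p\wr C_m]$ for all large $m$, and this algebra is semisimple when $q\nmid m$. Next, take copies $U_i$, $i\in\Z$, of a non-trivial simple $\F_qC_p$-module. Let $a_i$ act on $U_i$ only, and let $t$ shift the copies. The $U_i$ are pairwise non-isomorphic simple $B$-modules, so $\bigoplus_iU_i$ is a simple $R$-module.

Let $p=q$, and suppose that the Jacobson radical of $R$ is non-zero. Choose in it an element $u=\sum_i\beta_it^i$, with $\beta_i\in\F_qB$ and $\beta_0\neq0$, having as few terms as possible. If $\beta_n\neq 0$ for some $n\neq0$, then $ua_j-a_{j-n}u$ has fewer terms, and its constant term $\beta_0(a_j-a_{j-n})$ is non-zero for large $j$. Hence $u=\beta_0$. For large $N$ all powers of $\gamma=ut^N$ are non-zero. The inverse $\sum_{k\geq0}\gamma^k$ of $1-\gamma$ in the ring of skew Laurent series in $t$ over $\F_qB$ is therefore not in $R$. This is impossible for $\gamma$ in the radical, so the radical is zero.

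In particular $a_0$ acts non-trivially on some simple module. This module is infinite, since the normal $p$-subgroup $B$ acts trivially on every finite simple module of characteristic $p$.
\end{proof}

The next lemma is a dimension count of the kind used by Tamari to prove the Ore condition in group algebras of amenable groups.

\begin{lemma}\label{count}
Let $g_1,\dots,g_k\in Q\setminus B$, let $\alpha_1,\dots,\alpha_k\in R$, and let $0\neq\eta\in\F_qB$. There is $r\in R$ such that $r\eta\neq0$ and $r\alpha_i\in R(1-g_i)$ for all $i$.
\end{lemma}

\begin{proof}
Let $A\leq B$ be a finite subgroup containing the support of $\eta$. Choose $\ell$ so that the elements of $A$, the $g_i^{\pm1}$ and the elements of the supports of the $\alpha_i$ all have the form $bt^j$, with $|j|\leq\ell$ and $b\in\langle a_{-\ell},\dots,a_\ell\rangle$. For $m>\ell$ put
\begin{equation*}
B^*=\langle a_{-m-\ell},\dots,a_{m+\ell}\rangle,\qquad E_n=\{bt^j\mid b\in B^*,\ |j|\leq n\}.
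\end{equation*}
Let $U$ be the span of $E_{m-\ell}$. Then $U\alpha_i$ lies in the span of $E_m$.

If $bt^j\in E_m$ and $|j|>\ell$, right multiplication by one of $g_i^{\pm1}$ decreases $|j|$ and keeps the element in $E_m$. So $E_m\subseteq E_\ell\langle g_i\rangle$. Since $R/R(1-g_i)$ has the cosets $g\langle g_i\rangle$ as a basis, the condition $r\alpha_i\in R(1-g_i)$ defines a subspace of codimension at most $|E_\ell|$ in $U$. All $k$ conditions thus hold on a subspace of codimension at most $k(2\ell+1)|B^*|$.

On the other hand, $E_{m-\ell}$ is a union of cosets $gA$, and $g\eta$ is a non-zero element supported on $gA$. Hence $r\mapsto r\eta$ has rank at least $(2m-2\ell+1)|B^*|/|A|$ on $U$. For large $m$ the rank exceeds the codimension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
Lift $S$ to the absolutely free group $F=\langle x,y\rangle$, and put $x_i=y^{-i}xy^i$. Let $w\mapsto\bar w$ be the epimorphism $F\to Q$ with $\bar x=a_0$ and $\bar y=t$. Let $S_0$ consist of the elements of $S$ with exponent sum zero in $y$. Choose $n\geq1$ so that each of them is conjugate into $\langle x_0,\dots,x_n\rangle$, and put
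\begin{equation*}
\nu=\sum_{b\in\langle a_1,\dots,a_n\rangle}b,\qquad \eta=\nu(1-a_{n+1})(1-a_0)\neq0.
\end{equation*}
For $r\in R$ define an action of $F$ on $R$ by
\begin{equation*}
v*x=va_0,\qquad v*y=vt+r\nu.
\end{equation*}
Then $v*w=v\bar w+r\alpha_w$ for every $w\in F$, where $\alpha_w\in R$ does not depend on $r$.

For $i\geq0$ the element $x_i$ has linear part $a_i$ and fixes $0*y^i=r\nu(1+t+\dots+t^{i-1})$. Therefore
\begin{equation*}
v*x_i=va_i+\sum_{j=0}^{i-1}r\nu(1-a_{i-j})t^j.
\end{equation*}
The sum is zero for $i\leq n$, and equals $r\nu(1-a_{n+1})$ for $i=n+1$. Hence $x_0,\dots,x_n$ all fix $0$, and each element of $S_0$ has a fixed point. Moreover, $(x_{n+1}x_0)^{-1}x_0x_{n+1}$ acts as the translation by $r\eta$.

By Lemma \ref{count} we can choose $r$ so that $r\eta\neq0$ and, for each $w\in S\setminus S_0$, we have $r\alpha_w=u_w(1-\bar w)$ with $u_w\in R$. Then $w$ fixes $u_w$.

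By Lemma \ref{simple} there are a simple module $V$, finite if $p\neq q$, and $v_0\in V$ with $v_0r\eta\neq0$. The surjection $R\to V$, $u\mapsto v_0u$, carries our action to an affine action on $V$, in which each element of $S$ still has a fixed point. The translations induced by $F$ form a non-zero submodule of $V$, hence all of $V$. So the action is transitive, and it is primitive because $V$ is simple. It is given by a homomorphism from $F$ to $V\rtimes Q$. This group is a quotient of $W_{q,p}$, so the action factors through $G$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{freesolv}]
For $l\leq2$ use Theorem \ref{kls}. For $l\geq3$ pass to the quotient of rank $2$ and use Theorem \ref{free} with $p\neq q$.
\end{proof}

\subsection{Invariable generation of subgroups of index two}

The group below is a diagonal product of finite groups, in the manner of B.~H.~Neumann \cite{Neu37}.

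\begin{proof}[Proof of Theorem \ref{index}]
Let $\Gamma=\langle x,y,z\mid x^3,z^2,(yz)^2\rangle$ and $x'=zxz$. The subgroup $\Gamma_0=\langle x,x',y\rangle$ has index $2$. Making the conjugates of $x$ commute gives the quotient $P=C_3\wr D_\infty$ of $\Gamma$.

For $n\geq1$ put $k=n!$, and let $V_n$ be the space of functions $\Z/5k\Z\to\F_4$. Fix $\zeta\in\F_4$ of order $3$. Let $\Gamma$ act on $V_n$ as follows:
\begin{itemize}
\item[-] $x$ multiplies $v(k)$ by $\zeta$ and $v(2k)$ by $\zeta^{-1}$, and keeps the other values;
\item[-] $(v*y)(i)=v(i-1)$ and $(v*z)(i)=v(-i)+1$.
\end{itemize}
The linear part of this action factors through $P$. The element $z$ has no fixed point, as it changes $v(0)$. Call the maps $\xi\mapsto\zeta^j(\xi-c)+c$ of $\F_4$ \emph{rotations about $c$}. Then $x'$ acts on the coordinates $-k$ and $-2k$ by mutually inverse rotations about $1$.

The linear action of $\Gamma_0$ on $V_n$ is irreducible over $\F_2$. Indeed, applying $(x-1)(y^{-k}xy^k-1)$ to a suitable shift of a non-zero function gives a non-zero function supported at $2k$, and such a function generates $V_n$. The commutator of $x$ and $y^{-3k}x'y^{3k}$ is trivial in $P$ and acts as a non-zero translation. Hence $\Gamma_0$ is transitive on $V_n$.

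We claim that each $w\in\Gamma_0$ has a fixed point in $V_n$ for all large $n$. Write $w=by^j$, where $b$ is a word in the elements $y^{-i}xy^i$ and $y^{-i}x'y^i$ with $|i|\leq r$. Let $n>\max\{2r,|j|\}$. Then these elements move disjoint sets of coordinates, so $b$ acts on each coordinate $i$ by a rotation $\theta_i$. For $|i|\leq r$, the maps $\theta_{k+i}$ and $\theta_{2k+i}$ are mutually inverse rotations about $0$, while $\theta_{-k+i}$ and $\theta_{-2k+i}$ are mutually inverse rotations about $1$. All other $\theta_i$ are trivial. This proves the claim if $j=0$. If $j\neq0$, a fixed point is a solution of $v(i+j)=\theta_i(v(i))$. Along a cycle of $i\mapsto i+j$, the non-trivial rotations about $0$ occur consecutively, and so do those about $1$. As $j$ divides $k$, each of these two collections has trivial product. So a solution exists on every cycle, and the claim follows. We also see that if $w$ is trivial in $P$, then it acts trivially on $V_n$ for large $n$.

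Let $G$ and $G_0$ be the images of $\Gamma$ and $\Gamma_0$ in $P\times\prod_n\operatorname{Sym}(V_n)$. Then $|G:G_0|=2$, and $G_0$ is not FIG by the claim. The kernel $A$ of $G\to P$ is a submodule of $\bigoplus_nV_n$ with non-zero projection to each summand. The summands are simple and have distinct orders, so $A=\bigoplus_nV_n$. Thus $G$ is solvable. It is residually finite because $P$ is \cite{Gru}.

By Theorem \ref{kls} there is a finite set $S\subset G$, containing $z$, whose image invariably generates $P$. Suppose that a maximal subgroup $M$ contains a conjugate of each element of $S$. Then $A\not\leq M$. So $M\cap A$ is a maximal submodule of $A$, that is, $M\cap A=A_n=\bigoplus_{m\neq n}V_m$ for some $n$. Both $M$ and the stabilizer of $0\in V_n$ give complements to $V_n$ in $G/A_n$. Now $V_n$ is a direct sum of non-trivial simple modules for the abelian base group of $P$, so the cohomology of the base group in $V_n$ vanishes. By inflation-restriction $H^1(P,V_n)=0$, and the two complements are conjugate. Hence $z$ fixes a point of $V_n$, a contradiction. So $G$ is FIG.
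\end{proof}

Concerning Question \ref{q}, we observe the following.

\begin{proposition}\label{fp}
A finitely presented solvable group $G$ of derived length at most $3$ is FIG.
\end{proposition}

\begin{proof}
Metabelian quotients of finitely presented solvable groups are finitely presented \cite{BS}. Hence $G''$ is a finitely generated module over the FIG group $G/G''$. An extension of a finitely generated module by a FIG group is FIG \cite[Lemma 2.10]{KLS}.
\end{proof}

\section{Solvable varieties}

The main step towards Theorem \ref{main} is the following statement.

\begin{theorem}\label{vn}
Let $\V$ be a variety containing none of the groups $W_{q,p}$. Let a finitely generated solvable group $L$ act faithfully on a direct sum $W=\bigoplus_\lambda V_\lambda$ of simple $\Z L$-modules, and suppose that $V_\lambda\rtimes L\in\V$ for all $\lambda$. Then $L$ is virtually nilpotent.
\end{theorem}

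We keep this notation until Theorem \ref{vn} is proved. The hypothesis on $\V$ yields identities satisfied by $W$. These force all elements of $L$ to satisfy a fixed polynomial equation, first on abelian normal subgroups and then on the central quotients of normal subgroups of class $2$.

\subsection{Polynomials and identities}

Write $\omega(H)$ for the augmentation ideal of $\Z H$. A group $H$ acts \emph{nilpotently} on a module if a power of $\omega(H)$ annihilates it. A polynomial in $\Z[T]$ is \emph{primitive} if its coefficients have greatest common divisor $1$.

\begin{lemma}\label{ring}
Let $h\in\Z[T]$ be primitive, and let $J$ be the left ideal of $\Z L$ generated by all $h(t)$, $t\in L$. Then $J$ is two-sided, and
\begin{enumerate}
\item there are $e,c\geq1$ such that $(t^e-1)^c\in J$ for all $t\in L$;
\item the additive group of $\Lambda=\Z L/J$ is finitely generated;
\item finitely many of the $h(t)$ generate $J$ as a left ideal;
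\item $J$ contains a power of $\omega(L_0)$ for some subgroup $L_0$ of finite index.
\end{enumerate}
\end{lemma}

\begin{proof}
The generating set of $J$ is closed under conjugation, so $J$ is two-sided.

(1) Put $e=(\deg h)!$. If $\xi$ is a non-zero element of a field and $h(\xi^j)=0$ for all $j\geq1$, then $\xi^e=1$. So $T^e-1$ lies in every prime ideal of $\Z[T^{\pm1}]$ containing all the $h(T^j)$. A power of it therefore lies in the ideal which they generate.

(2) Call $H\leq L$ \emph{small} if each finite subset of $H$ generates an additively finitely generated subring of $\Lambda$. Let $H$ be small and normalized by $t$, and let $Y\subset H$ be finite. By (1) the span $\Lambda_t$ of $\langle t\rangle$ in $\Lambda$ is finitely generated. Hence the span of all $t^{-i}Yt^i$ is spanned by finitely many of these conjugates. It thus generates an additively finitely generated subring $\Lambda_Y$, normalized by $t$. Then $\Lambda_Y\Lambda_t$ is again such a subring, which shows that $H\langle t\rangle$ is small. Adjoining one element at a time, we see that a subgroup is small if its derived subgroup is. So $L$ is small.

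(3) Let $\Omega\subset\Z L$ be a finitely generated additive subgroup which contains $1$ and maps onto $\Lambda$. Choose a finitely generated left ideal $J_0\subseteq J$ containing $J\cap\Omega$, with $s\Omega\subseteq\Omega+J_0$ for all $s$ in a finite symmetric generating set of $L$. Then $\Omega+J_0=\Z L$, and so $J=J_0$.

(4) Let $n$ be three times the order of the additive torsion subgroup $\Lambda_{\rm tor}$, and let $L_0$ be the kernel of the action on $\Lambda/n\Lambda$. It acts trivially on $\Lambda_{\rm tor}$, which embeds in $\Lambda/n\Lambda$. An eigenvalue $\xi$ of an element of $L_0$ on $\Lambda/\Lambda_{\rm tor}$ is a root of unity by (1), and $(\xi-1)/3$ is an algebraic integer. Taking norms gives $\xi=1$. By Kolchin's theorem $L_0$ acts nilpotently on $\Lambda$.
\end{proof}

Let $D$ be the free nilpotent group of class $2$ on generators $d_i$, $i\in\Z$. Put $E=D\rtimes\langle\tau\rangle$, where $\tau^{-1}d_i\tau=d_{i+1}$. The natural map $E\to Q_p$ sends $D$ onto the base group, now denoted by $B_p$. If $b,t$ are elements of a group $H$ and the conjugates $t^{-i}bt^i$ generate a nilpotent group of class at most $2$, we write $u\mapsto u(b,t)$ for the homomorphism $\Z E\to\Z H$ given by $d_0\mapsto b$, $\tau\mapsto t$.

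\begin{lemma}\label{ident}
For every prime $p$ there is a finite set $\U_p\subset\Z D$, involving only the $d_i$ with $i\geq0$, such that
\begin{enumerate}
\item for every field $\K$, some $u\in\U_p$ has non-zero image in $\K B_p$;
\item whenever $V$ is a $\Z H$-module with $V\rtimes H\in\V$, and $b,t\in H$ are as above, $u(b,t)$ annihilates $V$ for all $u\in\U_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I$ be the ideal of all $u\in\Z E$ with the property in (2). For each $u\notin I$ choose $V_u,H_u,b_u,t_u$ as in (2), and a vector $v_u\in V_u$ not annihilated by $u(b_u,t_u)$. The vector $(v_u)$ generates an $E$-submodule of $\prod V_u$ isomorphic to $\Z E/I$. Hence $(\Z E/I)\rtimes E_1\in\V$, where $E_1$ is the image of $E$ in $\prod H_u$. If $I$ had zero image in $\F_qQ_p$, this group would map onto $W_{q,p}$. So for each prime $q$ there is $u=\sum_iu_i\tau^i\in I$, with $u_i\in\Z D$, having non-zero image in $\F_qQ_p$. After multiplying by a power of $\tau$, we may assume that $u_0$ has non-zero image.

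Suppose that $u_n\neq0$ for some $n\neq0$. Take $y$ in the support of $u_n$, and put
\begin{equation*}
u'=ud_j-yd_{j-n}y^{-1}u\in I.
\end{equation*}
No new power of $\tau$ occurs in $u'$. The image of $u'_0$ in $\F_qB_p$ is that of $u_0$ multiplied by $a_j-a_{j-n}$, so it is non-zero for large $j$. An element $w$ of the support of $u_n$ contributes to $u'_n$ a multiple of
\begin{equation*}
(wd_{j-n}w^{-1}-yd_{j-n}y^{-1})w.
\end{equation*}
This is supported on one coset of the central subgroup $D'$, and vanishes if $w\in yD'$. Thus the support of $u'_n$ meets fewer cosets of $D'$ than that of $u_n$. Repeating the step, we remove the term of degree $n$, and then in turn all terms of non-zero degree.

We obtain $u^{(q)}\in I\cap\Z D$ with non-zero image in $\F_qB_p$. After conjugation by a power of $\tau$ it involves no negative indices. The element $u^{(2)}$ satisfies (1) in characteristic zero and in all but finitely many characteristics $q$. We form $\U_p$ from $u^{(2)}$ and the $u^{(q)}$ for these exceptional $q$.
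\end{proof}

For $g=\sum m_iT^i\in\Z[T]$ put $d^g=d_0^{m_0}d_1^{m_1}\cdots$. Fix finite sets $\Sigma_p\subset\Z[T]$ such that each $u\in\U_p$ has the form
\begin{equation}\label{form}
u=\sum_{g\in\Sigma_p}c_g\,d^g,\qquad c_g\in\Z D'.
\end{equation}
Abelian normal sections of $L$ are regarded as $\Z L$-modules and written exponentially.

\subsection{Abelian normal subgroups}

\begin{proposition}\label{abel}
Let $B$ be an abelian normal subgroup of $L$. There is a primitive $h\in\Z[T]$ with $B^{h(t)}=1$ for all $t\in L$.
\end{proposition}

\begin{proof}
Let $h_0$ be the product of the non-zero differences of elements of $\Sigma_2$. For a prime $p$, let $h_p\in\Z[T]$ be monic and divisible modulo $p$ by every difference of elements of $\Sigma_p$ which is non-zero modulo $p$.

Fix $t\in L$ and $V=V_\lambda$. Being simple, $V$ is a vector space over a prime field $\K$. Let $A\leq B$ be normalized by $t$, and let $M$ be a section of the $B\langle t\rangle$-module $V$. We claim that
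\begin{itemize}
\item[(a)] $A^{h_0(t)}$ acts nilpotently on $M$;
\item[(b)] if $A^p$ acts trivially on $M$, then $A^{h_p(t)}$ acts nilpotently on $M$.
\end{itemize}
Indeed, Lemma \ref{ident} gives a relation
\begin{equation*}
\sum_{j=0}^k\gamma_j\,b^{g_j(t)}=0\quad\text{on $M$, for all } b\in A,
\end{equation*}
with $\gamma_j\in\K$ and $\gamma_0\neq0$. In case (a) the $g_j$ are distinct elements of $\Sigma_2$, and in case (b) they are elements of $\Sigma_p$ distinct modulo $p$. We argue as in Artin's proof of the independence of characters. Replace $b$ by $bb_k$ and subtract the original relation multiplied by $b_k^{g_k(t)}$; this removes the last term. After $k$ such steps and cancellation of a unit we get
\begin{equation*}
\prod_{j=1}^k\bigl(b_j^{(g_j-g_0)(t)}-1\bigr)=0\quad\text{on $M$, for all } b_1,\dots,b_k\in A.
\end{equation*}
Each $g_j-g_0$ divides $h_0$ in case (a), and divides $h_p$ modulo $p$ in case (b). The claim follows.

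Write $h_0=p_1\cdots p_rg$, with $p_i$ prime and $g$ primitive, and put
\begin{equation*}
f_i=g\,h_{p_1}\cdots h_{p_i}\,p_{i+1}\cdots p_r,\qquad 0\leq i\leq r.
\end{equation*}
We show by induction that $B^{f_i(t)}$ acts nilpotently on $V$. For $i=0$ this is (a). For $i>0$ take $A=B^{(f_{i-1}/p_i)(t)}$. By induction the series of submodules $V\omega(A^{p_i})^j$ reaches zero, and we apply (b) to each of its factors.

The polynomial $h=f_r$ is primitive, and depends on neither $t$ nor $\lambda$. Let $J$ be the ideal of Lemma \ref{ring}. The subgroup $B^J$ generated by the images of $B$ under $J$ is normal in $L$. By Lemma \ref{ring}(3) it is a product of finitely many subgroups $B^{h(t)}$. These commute, so $B^J$ acts nilpotently on each $V_\lambda$. Thus $V_\lambda\,\omega(B^J)$ is a proper submodule, hence zero. Since $W$ is faithful, $B^J=1$.
\end{proof}

\subsection{Normal subgroups of class two}

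\begin{proposition}\label{two}
Let $N$ be a nilpotent normal subgroup of $L$ of class at most $2$, with centre $Z$, and let $X=N/Z$. There is a primitive $h\in\Z[T]$ with $X^{h(t)}=1$ for all $t\in L$.
\end{proposition}

\begin{proof}
By Proposition \ref{abel} and Lemma \ref{ring}, there is $f=(T^e-1)^c$ with $Z^{f(t)}=1$ for all $t\in L$. Moreover, every finite subset of $Z$ lies in a finitely generated subgroup of $Z$ which is normal in $L$.

\medskip
\emph{Step 1: making $Z$ act by scalars.} Let $C\subseteq A$ be the subrings of $\operatorname{End}(W)$ generated by $Z$ and $N$. The ring $C$ is a union of finitely generated commutative subrings normalized by $L$. The nilradical $\mathfrak n$ of such a subring is nilpotent, so $V_\lambda\mathfrak n$ is a proper submodule of $V_\lambda$. Hence $\mathfrak n=0$, and $C$ is reduced.

For each minimal prime $\mathfrak p$ of $C$, the localization $\K=C_{\mathfrak p}$ is therefore a field, contained in the centre of $A_{\mathfrak p}$. Let $\rho:N\to A_{\mathfrak p}^\times$ be the natural map, and put
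\begin{equation*}
Z_\rho=\{b\in N\mid \rho([b,b'])=1\text{ for all }b'\in N\}.
\end{equation*}
The minimal primes of $C$ intersect in zero, so $\bigcap_\rho Z_\rho=Z$. We also have:
\begin{itemize}
\item[$(*)$] elements in distinct cosets of $Z_\rho$ have $\K$-linearly independent images under $\rho$.
\end{itemize}
Indeed, these images are common eigenvectors for conjugation by $\rho(N)$, with distinct characters.

\medskip
\emph{Step 2: there is a non-zero $h_0\in\Z[T]$ with $X^{h_0(t)}=1$ for all $t$.} Consider a coefficient $c_g$ in (\ref{form}), for some $u\in\U_2$, whose augmentation $\varepsilon$ is non-zero. It is a Laurent polynomial in finitely many commutators $z_1,\dots,z_r$ of the $d_i$. The polynomials
\begin{equation*}
c_g(z_1^{m^2},\dots,z_r^{m^2}),\qquad m\geq1,
\end{equation*}
generate the unit ideal of $\Z[1/\varepsilon][z_1^{\pm1},\dots,z_r^{\pm1}]$. Indeed, every maximal ideal has a finite residue field, in which one of them equals $\varepsilon\neq0$. So those with $m\leq m_0$ suffice, and one $m_0$ serves for all such coefficients. Let $\mathcal H$ be the set of polynomials $m(g'-g'')$, with $1\leq m\leq m_0$ and distinct $g',g''\in\Sigma_2$.

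Fix $\rho$ and $t$. By Lemma \ref{ident}(1) we can choose $u\in\U_2$ and $g$ so that $\varepsilon\neq0$ in $\K$. Let $b\in N$. Replacing $b$ by $b^m$ raises the commutators of its conjugates to the power $m^2$. Hence the scalar $\rho(c_g(b^m,t))$ is non-zero for some $m\leq m_0$, and $\rho(u(b^m,t))=0$ is a non-trivial linear relation. By $(*)$, $(bZ)^{h(t)}\in Z_\rho/Z$ for some $h\in\mathcal H$.

Thus $X$ is the union of the subgroups $\{x\in X\mid x^{h(t)}\in Z_\rho/Z\}$, $h\in\mathcal H$. If a group is a union of $n$ subgroups, one of them has index at most $n$ \cite{Neu54}. So $h_0=|\mathcal H|!\prod_{h\in\mathcal H}h$ satisfies $X^{h_0(t)}\leq Z_\rho/Z$. This polynomial depends on neither $\rho$ nor $t$, and we intersect over $\rho$.

\medskip
\emph{Step 3: for each prime $p$ there is a monic $h_p\in\Z[T]$ such that $h_p(t)$ annihilates $X[p]=\{x\in X\mid x^p=1\}$ for all $t$.} Write $X[p]=N_1/Z$. Then $[N_1,N]$ lies in $Z[p]=\{z\in Z\mid z^p=1\}$. Therefore $b\mapsto b^{p^2}$ is an $L$-equivariant homomorphism $N_1\to Z$. Let $Y$ be its kernel. Since $f(t)$ annihilates $Z$, we have
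\begin{equation}\label{intoY}
X[p]^{f(t)}\leq YZ/Z.
\end{equation}
Fix $\rho$ and $t$, and put $s=t^{ep^c}$. As $f$ divides $T^{ep^c}-1$ modulo $p$, the element $s$ centralizes $Z[p]$. Consequently it normalizes $Y\cap Z_\rho$ and acts on the $\F_p$-space $U=Y/(Y\cap Z_\rho)$.

Choose $n$ so that $\U_p$ involves only $d_0,\dots,d_n$, and put $k=2n+3$. Given $b_1,\dots,b_k\in Y$, consider the following conditions on $b=b_1^{m_1}\cdots b_k^{m_k}$:
\begin{equation}\label{iso}
\rho(b^p)=1,\qquad \rho([b,s^{-i}bs^i])=1\quad(1\leq i\leq n).
\end{equation}
The values lie in $\rho(Z[p])\leq\K^\times$, which has order $1$ or $p$. Commutators in $N$ are bilinear, and
\begin{equation*}
b^p=\prod_j(b_j^p)^{m_j}\prod_{j<l}[b_l,b_j]^{m_jm_l\binom p2}.
\end{equation*}
So (\ref{iso}) is a system of $n+1$ equations over $\F_p$ in $m_1,\dots,m_k$, each of degree at most $2$ and without constant term. The sum of the degrees is less than $k$. By the Chevalley-Warning theorem there is a solution which is non-zero modulo $p$.

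For the corresponding $b$, the elements $\rho(s^{-i}bs^i)$, $0\leq i\leq n$, commute and have trivial $p$-th powers, because $s$ centralizes $Z[p]$. Hence $\rho(u(b,s))$, for $u\in\U_p$, can be computed from the image of $u$ in $\K B_p$. Choose $u$ for which this image is non-zero. By $(*)$, the image of $b$ in $U$ is annihilated by a non-zero polynomial in $s$ over $\F_p$ of degree at most $n$. Let $g\in\Z[T]$ be monic and divisible modulo $p$ by all non-zero polynomials of degree at most $n$.

We have shown that any $k$ vectors of $U$ have a non-trivial linear combination annihilated by $g(s)$. Thus $\dim U^{g(s)}<k$, and $s^r$ acts trivially on $U^{g(s)}$ for $r=|GL_k(\F_p)|$. By (\ref{intoY}), the monic polynomial
\begin{equation*}
h_p=f(T)\,g(T^{ep^c})\,(T^{rep^c}-1)
\end{equation*}
satisfies $X[p]^{h_p(t)}\leq Z_\rho/Z$. It depends on neither $\rho$ nor $t$, and again we intersect over $\rho$.

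\medskip
To conclude, write $h_0=p_1\cdots p_l\,g_0$, with $p_i$ prime and $g_0$ primitive. Then $X^{g_0(t)}$ has exponent dividing $p_1\cdots p_l$. If $x^{pm}=1$, then $x^m\in X[p]$, and so $(x^{h_p(t)})^m=1$. Hence the primitive polynomial $h=g_0h_{p_1}\cdots h_{p_l}$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vn}]
By Zorn's lemma, choose $N$ maximal among the nilpotent normal subgroups of $L$ of class at most $2$, and let $Z$ be its centre. Then $C_L(N)=Z$. Otherwise the solvable group $C_L(N)/Z$ contains a non-trivial abelian subgroup $H/Z$ normal in $L/Z$, and $NH$ is a larger normal subgroup of class at most $2$.

By Propositions \ref{abel} and \ref{two} and Lemma \ref{ring}(4), some subgroup $L_0$ of finite index acts nilpotently on both $Z$ and $N/Z$. A group of automorphisms acting trivially on the factors of a finite series of normal subgroups is nilpotent (see \cite{Hall58}). So $L_0/C_{L_0}(N)$ is nilpotent. As $C_{L_0}(N)\leq Z$ and $L_0$ acts nilpotently on $Z$, the group $L_0$ is nilpotent.
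\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (1) implies (2), and (2) implies (5) by Theorem \ref{free}. If $V$ is the infinite simple module of Lemma \ref{simple}, then $V\rtimes Q_p$ is a quotient of $W_{q,p}$ in which $Q_p$ is a maximal subgroup of infinite index. So (3) also implies (5).

Assume (5). Let $G\in\V$ be finitely generated, and put $L=G/K(G)$. For each maximal subgroup $M$ of $G$, the group $V_M\rtimes L$ embeds in $(G/M_G)\times L$, and so belongs to $\V$. By Theorem \ref{vn}, $L$ is virtually nilpotent. Proposition \ref{crit} now gives (4). Finally, (4) implies (3) by Proposition \ref{crit}, and (1) by Proposition \ref{lift}.
\end{proof}

\end{document}
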